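\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[numbers]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rev}{\mathrm{Rev}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\xhdr}[1]{\medskip\noindent{\bf #1}}

\title{The Revenue Price of Anarchy of First-Price Auctions\\ with Uniform Bidding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An advertiser often enters many auctions with one bid per click, which the platform scales by a click rate in each auction. We ask how much of the optimal revenue first-price auctions with monopoly reserves retain in a Bayes--Nash equilibrium of this game, when values are independent and regular. The best known guarantee, due to Hartline, Hoy and Taggart, is a factor $2e/(e-1)\approx3.164$, and the exact factor has been open. We show that it is exactly $3$ for single-slot auctions, and exactly the root $3.146\ldots$ of $u-\ln u=2$ for position auctions. Both factors are approached with identically distributed bidders, whereas VCG with the same reserves never loses more than a factor $2$. For position auctions we also find the exact factor when the reserves underestimate the monopoly prices. Finally, if bidders may bid separately in each auction, the factor drops to $2$ for multi-unit auctions, where it is tight, and for all log-concave position weights.
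\end{abstract}

\section{Introduction}

Advertising platforms run far more auctions than an advertiser can bid in one at a time. A common solution is \emph{uniform bidding}: the advertiser, or an agent acting for her, chooses one number, and her bid in each auction is that number times her click rate there~\citep{feldman,conitzer}. Many of these auctions are first-price, and the simplest revenue tool available to the platform is to charge each advertiser her monopoly price as a reserve.For truthful auctions this tool is well understood. With independent regular values, VCG with monopoly reserves earns half of the optimal revenue, and this is tight~\citep{hr}. First-price equilibria, in contrast, can rarely be solved for. Hartline, Hoy and Taggart~\citep{hht14,hht23} bypassed this obstacle and proved a factor $2e/(e-1)$ for a broad class of winner-pays-bid mechanisms. They note that their welfare bounds are tight while their revenue bounds are loose. We know of no earlier example in which the loss exceeds a factor $2$. It was therefore unclear whether paying one's bid costs anything in the worst case.

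In this paper we determine the exact loss. Our starting point is an idea of Balseiro, Deng, Mao, Mirrokni and Zuo~\citep{bdmmz}, developed for the welfare of auto-bidders. They use an inaccurate signal of a bidder's value as her reserve, which caps the surplus she can keep on what she wins. They charge what she loses to the bids that block her. A return-on-spend constraint then ties welfare to revenue and lets them merge the two bounds.

In our problem the seller has no signal of the realized values. However, the monopoly price acts as one, with an accuracy that depends on the bidder's type: if her value $v$ is exceeded with probability $q$, then her monopoly price is at least $qv$. She therefore keeps at most a $1-q$ fraction of the value she receives. Myerson's identity between revenue and virtual welfare takes the place of the return-on-spend constraint. The factor $1-q$ is useful because it converts the measure $dq$ on a bidder's types into $dq/(1-q)$, which is the measure that governs the maximum of independent random variables.

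\subsection{Our results}

Table~\ref{tab} lists the guarantees. They hold in every equilibrium, for any tie-breaking rule, and for reserves that lie between $\gamma$ times the monopoly price and the monopoly price.

\begin{table}[h]
\centering
\caption{Guaranteed fraction of the optimal revenue. Here $u_\gamma>1$ solves $u-1-\ln u=\gamma$, so $u_1=3.146\ldots$. The previous bound in each row was $1/3.164$, for $\gamma=1$.}
\label{tab}
\begin{tabular}{ccccc}
\toprule
Bidding & Slots & Guarantee & Tight for & Theorem\\
\midrule
uniform & arbitrary weights & $\gamma/u_\gamma$ & every $\gamma$ & \ref{thm:pos}\\
uniform & one per auction & $\gamma/3$ & $\gamma=1$ & \ref{thm:one}\\
per auction & log-concave weights & $\gamma/2$ & $\gamma=1$ & \ref{thm:sep}\\
\bottomrule
\end{tabular}
\end{table}

In the first row, the main contribution is the matching instance. It shows that no analysis can improve the general theorem of~\citep{hht23} by more than $0.6\%$, and that first-price payments are strictly worse than VCG payments in the worst case. The second row needs both a new guarantee and a new instance. The third row shows that, for the slot weights it covers, the entire gap to VCG is caused by uniform bidding. All three guarantees are derived from Lemma~\ref{lem:main}.

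\subsection{Related Work}

The closest work is that of Hartline, Hoy and Taggart~\citep{hht14,hht23}. They compare virtual values with threshold bids and threshold bids with revenue. This gives the factor $2e/(e-1)$ for mechanisms of \emph{competitive efficiency} one~\citep[Theorem~52]{hht23}, a class that is closed under randomization. The auctions studied here belong to it, because the weighted bid of each winner covers the threshold for her slot. The guarantee in Theorem~\ref{thm:pos} is their argument with a re-optimized range for the random deviation of Syrgkanis and Tardos~\citep{st}. The same optimization produced the constant $3.146$ in a welfare bound for uniform-price auctions~\citep{dmst}.

For welfare, the single-item first-price auction has been analyzed in a sequence of papers~\citep{st,htw} ending with the tight bound of Jin and Lu~\citep{jl}. Recent work treats large supply~\citep{hsv} and equilibria in pacing strategies~\citep{fkl}. Uncertain click rates appear in the welfare analysis of GSP~\citep{gsp}, and revenue guarantees for GSP with a reserve go back to~\citep{lpt}.

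Besides the use of reserves described above, we take from~\citep{bdmmz} the convention that bidders clear their reserves whenever they can. The change of variables $q\mapsto-\ln(1-q)$ is familiar from the analysis of anonymous pricing~\citep{ahnpy}. The sign-change argument in Lemma~\ref{lem:cmp} is an instance of variation diminishing~\citep{karlin}.

\section{Preliminaries}

\xhdr{Position Auctions.}
There are $n$ bidders and $m$ auctions. In auction $j$, a bidder ranked behind exactly $\ell$ others receives a slot of weight $a_j(\ell)$. Here $a_j(0)\ge\dots\ge a_j(K_j-1)>0$, and $a_j(\ell)=0$ for $\ell\ge K_j$. We write $f_j(\ell)=a_j(0)+\dots+a_j(\ell-1)$. The weights are \emph{log-concave} if $a_j(\ell+1)/a_j(\ell)$ is nonincreasing on $0\le\ell<K_j$. Identical units, geometric decay and linear decay are examples.

Bidder $i$ has a commonly known click rate $c_{i,j}\ge0$ in auction $j$, so the slot brings her $c_{i,j}a_j(\ell)$ clicks. She takes part only if $c_{i,j}>0$. Equivalently, there is one auction whose click rates are drawn after the bids are placed.

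\xhdr{Bidders.}
Bidder $i$ has a private value $v_i\ge0$ per click and maximizes value minus payment. Values are independent and have positive finite means. We write $v_i=v_i(q_i)$, where $q_i$ is uniform on $(0,1]$ and $v_i(q)=\max\{s:\Pr[v_i\ge s]\ge q\}$. Distributions are \emph{regular}: $R_i(q)=qv_i(q)$ is concave, with $R_i(0)=0$. The virtual value $\phi_i$ is the right derivative of $R_i$, and $\phi_i^+=\max(\phi_i,0)$.

A \emph{monopoly price} $r_i^*$ maximizes $s\Pr[v_i\ge s]$. Its quantile $q_i^*=\Pr[v_i\ge r_i^*]$ maximizes $R_i$, and $v_i(q_i^*)=r_i^*$. Concavity gives
\begin{equation}\label{eq:reg}
\phi_i^+(q)\le v_i(q),\qquad q\,\phi_i^+(q)\le R_i(q)\le r_i^*,\qquad \phi_i(q)>0\ \Rightarrow\ v_i(q)\ge r_i^*.
\end{equation}
By Myerson's theorem~\citep{myerson}, the optimal mechanism ranks the bidders with positive virtual value by $c_{i,j}\phi_i$ in each auction. With $N_j^*(y)=|\{i:c_{i,j}\phi_i(q_i)>y\}|$, its revenue is
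\[
\opt=\sum_j\int_0^\infty\E f_j(N_j^*(y))\,dy .
\]

\xhdr{Reserve Prices and Payments.}
For $\gamma\in(0,1]$, reserves are \emph{$\gamma$-accurate} if $r_i\in[\gamma r_i^*,r_i^*]$ for all $i$. Under uniform bidding, bidder $i$ abstains or submits one bid $b_i\ge r_i$. Auction $j$ ranks those who bid by $c_{i,j}b_i$, and each pays her bid per click. Ties may be broken by any rule that depends on the bids and on independent randomness. With $N_j(\theta)=|\{i:c_{i,j}b_i>\theta\}|$, the expected revenue is
\[
\rev=\sum_j\int_0^\infty\E f_j(N_j(\theta))\,d\theta .
\]

\xhdr{Solution Concept.}
An \emph{equilibrium} is a Bayes--Nash equilibrium, possibly mixed, in which a bidder with $v_i\ge r_i$ does not abstain. Abstaining is weakly dominated when $v_i>r_i$. At $v_i=r_i$ the convention is needed even for a single bidder with a known value.

Let $x_i(q)$ be the expected number of clicks of bidder $i$ at quantile $q$. Let $N_j^{-i}$ be the count $N_j$ without bidder $i$, and put
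\[
\sigma_i(t)=\sum_jc_{i,j}\,\E\,a_j\big(N_j^{-i}(c_{i,j}t)\big).
\]
Any admissible bid strictly above $t$ earns bidder $i$ at least $\sigma_i(t)$ expected clicks.

\section{Main Technical Lemma}\label{sec:lemma}

The next lemma contains everything we use about equilibrium. Its first part ties virtual welfare to revenue. The other two say that a bidder gets many clicks unless high bids block her, and the third strengthens this by using the reserve as a signal.

\begin{lemma}\label{lem:main}
Consider an equilibrium with $\gamma$-accurate reserves.
\begin{enumerate}
\item[(a)] $\rev\ge\gamma\sum_i\int_0^1\phi_i^+(q)x_i(q)\,dq$.
\end{enumerate}
Moreover, for each $i$, almost every $q$ with $\phi_i(q)>0$, and all $0\le t<w\le\phi_i(q)$:
\begin{enumerate}
\item[(b)] If $t<r_i$, then $x_i(q)\ge\sigma_i(t)$. If $t\ge r_i$, then $(w-r_i)\,x_i(q)\ge(w-t)\,\sigma_i(t)$.
\item[(c)] If $t\ge r_i$ and $w\le\gamma\phi_i(q)$, then $(1-q)\,w\,x_i(q)\ge(w-t)\,\sigma_i(t)$.
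\end{enumerate}
\end{lemma}

\xhdr{Proof Sketch.}
Part (a) is Myerson's payment identity, with a loss of $\gamma$ for the lower reserve. For (b), the bidder's utility is at most $(v_i-r_i)x_i$, and it is at least what she could get by bidding just above $t$. Part (c) follows because $r_i\ge qw$. The full proof is in Appendix~\ref{app:lemma}.

\section{Applications in Auctions}\label{sec:apps}

The guarantees below are proved in Appendix~\ref{app:apps}, and their tightness in Appendix~\ref{app:tight}.

\subsection{Position Auctions}

With arbitrary slot weights we use only parts (a) and (b) of the lemma.

\begin{theorem}\label{thm:pos}
Let $u_\gamma>1$ solve $u-1-\ln u=\gamma$. Under uniform bidding with $\gamma$-accurate reserves, every equilibrium satisfies
\[
\rev\ge\frac{\gamma}{u_\gamma}\,\opt .
\]
For every $\gamma\in(0,1]$ the constant is best possible, even for identically distributed bidders and identical slots.
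\end{theorem}

In the matching instance each bidder has a high click rate in a few auctions and low click rates in the rest. She wins the former at her reserve. She would gladly buy some of the latter, but raising her bid would also raise the price of the clicks she already has.

\subsection{Single-Slot Auctions}

With one slot per auction, bidders who have high virtual values compete with each other in the optimal mechanism too. Part (c) lets us account for this exactly.

\begin{theorem}\label{thm:one}
If every auction has one slot, then under uniform bidding with $\gamma$-accurate reserves, every equilibrium satisfies
\[
\rev\ge\frac{\gamma}{3}\,\opt .
\]
For $\gamma=1$ the constant is best possible, even for identically distributed bidders.
\end{theorem}

\subsection{Separate Bids in Each Auction}

Suppose now that each bidder submits a separate bid per click in each auction, subject to the same reserve. Utilities are additive, so an equilibrium induces an equilibrium of each auction. The deviation can then be tailored to the auction. We let the bidders whom the optimal mechanism ranks highest deviate to the highest bids, so that in total the deviations cost no more than the revenue.

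\begin{theorem}\label{thm:sep}
If all slot weights are log-concave, then with separate bids and $\gamma$-accurate reserves, every equilibrium satisfies
\[
\rev\ge\frac{\gamma}{2}\,\opt .
\]
For $\gamma=1$ the constant is best possible for $k$ identical units, for every $k$.
\end{theorem}

\section{Conclusion}

Under uniform bidding, first-price auctions with monopoly reserves lose a worst-case factor of exactly $3$ with single slots and $3.146\ldots$ with many slots. Some cases remain open. With separate bids, we do not know whether the factor $2$ extends to weights that are not log-concave, where Theorem~\ref{thm:pos} still applies to each auction, or to matroid constraints. We also do not claim that Theorems~\ref{thm:one} and~\ref{thm:sep} are tight for $\gamma<1$.

\appendix

\section{Missing Proofs of Section~\ref{sec:lemma}}\label{app:lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
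Fix a bidder and drop her index.

(a) Let $U(s)$ be the supremum of her expected utility when her value is $s$. This function is convex and vanishes on $[0,r]$. For almost every $q$ she attains $U(v(q))$, so $x(q)$ is a subgradient of $U$ at $v(q)$ and her expected payment is $v(q)x(q)-U(v(q))$.

Take such a $q\le q^*$ and write $v=v(q)\ge r^*$ and $x=x(q)$. The slopes of $U$ below $v$ are at most $x$. Hence $U(r^*)\le(r^*-r)x$, and $\Delta:=(v-r^*)x-U(v)+U(r^*)$ is nonnegative. Her payment therefore satisfies
\[
vx-U(v)\ \ge\ rx+\Delta\ \ge\ \gamma(r^*x+\Delta)\ =\ \gamma\big(vx-U(v)+U(r^*)\big).
\]
The function $v(\cdot)=R(\cdot)/(\cdot)$ is absolutely continuous on $[q,q^*]$. The subgradient property thus gives $U(v(q))-U(r^*)=\int_q^{q^*}x(s)(-v'(s))\,ds$. Integrating over $q\le q^*$ and exchanging the integrals, her expected payment is at least
\[
\gamma\int_0^{q^*}\big(v(q)+qv'(q)\big)x(q)\,dq=\gamma\int_0^1\phi^+(q)x(q)\,dq .
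\]

(b) By \eqref{eq:reg}, $v=v(q)\ge\max(w,r)$, so she bids at least $r$. If $t<r$, this gives $x\ge\sigma(t)$. Now let $t\ge r$. Her utility is at most $(v-r)x$. Bids decreasing to $t$ show that it is at least $(v-t)\sigma(t)$. Since $r\le t<w\le v$,
\[
x\ \ge\ \frac{v-t}{v-r}\,\sigma(t)\ \ge\ \frac{w-t}{w-r}\,\sigma(t).
\]

(c) By \eqref{eq:reg}, $qw\le\gamma q\phi(q)\le\gamma r^*\le r$. So $w-r\le(1-q)w$, and (b) applies.
\end{proof}

\section{Missing Proofs of Section~\ref{sec:apps}}\label{app:apps}

\begin{proof}[Proof of the guarantee in Theorem~\ref{thm:pos}]
Put $u=u_\gamma$, $\eta=1-1/u$ and $V=\sum_i\int\phi_i^+x_i$. Consider a type with $w=\phi_i(q)>0$. Both cases of Lemma~\ref{lem:main}(b) give $wx_i(q)\ge(w-t)\sigma_i(t)$ for $0\le t<w$. Divide by $w-t$ and integrate over $t\in[0,\eta w]$. Since $N_j^{-i}\le N_j$,
\[
(\ln u)\,wx_i(q)\ \ge\ \int_0^{\eta w}\sigma_i(t)\,dt\ \ge\ \sum_j\int_0^{\eta c_{i,j}w}\E a_j(N_j(\theta))\,d\theta .
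\]
Integrating over $q$ and summing over $i$ gives
\[
(\ln u)\,V\ \ge\ \sum_j\int_0^\infty\E\big[N_j^*(\theta/\eta)\big]\,\E a_j(N_j(\theta))\,d\theta .
\]
The function $f_j$ is nondecreasing and concave, so $f_j(M)\le f_j(N)+a_j(N)M$ for all integers $M,N\ge0$. Apply this to independent copies of $N_j^*(\theta/\eta)$ and $N_j(\theta)$. Taking expectations, integrating over $\theta$ and summing over $j$ yields $\eta\,\opt\le\rev+(\ln u)V$. By Lemma~\ref{lem:main}(a) and $\gamma+\ln u=u-1$,
\[
\opt\ \le\ \frac{\gamma+\ln u}{\gamma\eta}\,\rev\ =\ \frac u\gamma\,\rev.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the guarantee in Theorem~\ref{thm:one}]
Absorb $a_j(0)$ into the click rates, so that $a_j(0)=1$. Put $w_i=\gamma\phi_i^+$. Let $Z_j$ be the highest weighted bid in auction $j$, or $0$ if nobody bids. Then $\rev=\sum_j\E Z_j$. Put $\bar\sigma_i(t)=\sum_jc_{i,j}\Pr[Z_j\le c_{i,j}t]$, which is at most $\sigma_i(t)$.

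\emph{Step 1: one inequality for all deviations.} We claim that for almost every $q$, with $w=w_i(q)$,
\begin{equation}\label{eq:all}
(1-q)\,wx_i(q)\ \ge\ (w-t)\,\bar\sigma_i(t)\qquad(0\le t<w).
\end{equation}
For $t\ge r_i$ this follows from Lemma~\ref{lem:main}(c). For $t<r_i$ and $c_{i,j}>0$, the event $Z_j\le c_{i,j}t$ requires bidder $i$ to abstain. She abstains independently of the other bids, with probability at most $1-\Pr[v_i\ge r_i]\le1-q$. So $\bar\sigma_i(t)\le(1-q)\sigma_i(t)\le(1-q)x_i(q)$ by Lemma~\ref{lem:main}(b), which proves the claim.

\emph{Step 2: averaging the deviations.} Put $t=ws/(1+s)$ and integrate \eqref{eq:all} over $s>0$ against
\[
\nu(s)=e^{-s}\,\frac{2+s}{1+s}.
\]
This weight satisfies
\[
\int_0^\infty\nu(s)\,ds=1+\delta,\quad\text{where }\delta=\int_0^\infty\frac{e^{-s}}{1+s}\,ds,
\qquad\text{and}\qquad
\int_{s_0}^\infty\frac{\nu(s)}{1+s}\,ds=\frac{e^{-s_0}}{1+s_0}.
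\]
Let $y=c_{i,j}w$ and $0\le z<y$. We have $z\le c_{i,j}t$ exactly when $s\ge s_0=z/(y-z)$. Also $w-t=w/(1+s)$ and $y/(1+s_0)=y-z$. Therefore
\begin{equation}\label{eq:avg}
(1+\delta)(1-q)\,w_i(q)x_i(q)\ \ge\ \sum_j\E\,\Phi_{Z_j}\big(c_{i,j}w_i(q)\big),
\end{equation}
where $\Phi_z(y)=(y-z)e^{-z/(y-z)}$ for $y>z$ and $\Phi_z(y)=0$ otherwise. For $y>z$ we have $\Phi_z'(y)=(1+s)e^{-s}\in(0,1]$ with $s=z/(y-z)$.

\emph{Step 3: summing over types.} The set $\{q:c_{i,j}w_i(q)>y\}$ is an initial interval. Call its length $Q_{i,j}(y)$, and put $L_j(y)=-\sum_i\ln(1-Q_{i,j}(y))\in[0,\infty]$. Divide \eqref{eq:avg} by $1-q$, integrate over $q$ and sum over $i$. With the convention $0\cdot\infty=0$, Tonelli's theorem gives
\begin{equation}\label{eq:sum}
(1+\delta)\sum_i\int w_ix_i\ \ge\ \sum_j\E\int_0^\infty\Phi_{Z_j}'(y)\,L_j(y)\,dy .
\end{equation}
The same quantities describe the optimum, since values are independent:
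\[
\gamma\,\opt=\sum_j\int_0^\infty\big(1-e^{-L_j(y)}\big)\,dy .
\]

\emph{Step 4: comparison.} For $\kappa\in[0,1]$ let $\psi(\kappa)=1-\kappa+\kappa\ln\kappa$, with $\psi(0)=1$. The tangent of slope $\kappa$ to the concave function $1-e^{-L}$ gives $1-e^{-L}\le\kappa L+\psi(\kappa)$. We apply this with $\kappa=\Phi_{Z_j}'(y)$.

To integrate $\psi$, substitute $y=z+z/s$ and integrate by parts:
\begin{align*}
\int_0^\infty\psi(\Phi_z'(y))\,dy
&=z+z\int_0^\infty\psi\big((1+s)e^{-s}\big)\frac{ds}{s^2}\\
&=z+z\int_0^\infty\big(s-\ln(1+s)\big)e^{-s}\,ds=(2-\delta)z .
\end{align*}
The boundary terms vanish because $\psi((1+s)e^{-s})$ is bounded and is $O(s^4)$ at $0$. For $z=0$ both sides are zero. Together with \eqref{eq:sum} and Lemma~\ref{lem:main}(a),
\[
\gamma\,\opt\ \le\ (1+\delta)\sum_i\int w_ix_i+(2-\delta)\,\rev\ \le\ 3\,\rev.\qedhere
\]
\end{proof}

For Theorem~\ref{thm:sep} we consider one auction and drop the index $j$. We need to compare two random counts. All summands below are independent, and the subscript $-i$ means that the $i$-th Bernoulli summand is omitted.

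\begin{lemma}\label{lem:cmp}
Let $a$ be log-concave. Let $N=\sum_i\Ber(p_i)$ and $M=\sum_i\Ber(q_i)+\Poi(\mu)$, where $0\le q_i\le p_i\le1$ and $q_i<1$. If $\E f(N)\le\E f(M)$, then $\E a(N_{-i})\ge\E a(M_{-i})$ for every $i$.
\end{lemma}

\begin{proof}
Write $X\preceq X'$ if $\E f(X')-\E f(X)\ge\E a(X)-\E a(X')\ge0$. This relation is transitive. We first show that, for any pair of the stated form,
\begin{equation}\label{eq:star}
\E a(N)<\E a(M)\quad\Longrightarrow\quad M\preceq N .
\end{equation}
Put $\eta(\ell)=1-a(\ell+1)/a(\ell)$ for $0\le\ell<K$. This sequence is nondecreasing and at most $1$. We may assume that it is positive, by replacing $a(\ell)$ with $a(\ell)(1-\epsilon)^\ell$ and letting $\epsilon\to0$.

\emph{One swap.} Let $X=Y+\Ber(q)+\Poi(\lambda)$ and $X'=Y+\Ber(p)$, where $Y$ is a sum of Bernoulli and Poisson variables. We claim that $\E a(X')\le\E a(X)$ implies $X\preceq X'$.

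The mass function $\pi$ of $Y$ is log-concave with no internal zeros, because this property is preserved by convolution~\citep{kg}. Put $D(\ell)=\Pr[X'>\ell]-\Pr[X>\ell]$. Then $D(\ell)=\sum_{h\ge0}d(h)\pi(\ell-h)$, where
\[
d(h)=\Pr[\Ber(p)>h]-\Pr[\Ber(q)+\Poi(\lambda)>h]
\]
is nonpositive for $h\ge1$. Suppose $D(\ell)>0$, so that $\pi(\ell)>0$, and let $\ell'<\ell$. Log-concavity gives $\pi(\ell'-h)\pi(\ell)\le\pi(\ell-h)\pi(\ell')$, with equality at $h=0$. Hence $\pi(\ell)D(\ell')\ge\pi(\ell')D(\ell)\ge0$.

Let $\ell_0$ be the largest $\ell<K$ with $D(\ell)>0$, or $0$ if there is none. We have shown that $(\eta(\ell)-\eta(\ell_0))D(\ell)\le0$ for all $\ell<K$. Therefore
\begin{align*}
0\le\E a(X)-\E a(X')&=\sum_{\ell<K}a(\ell)\eta(\ell)D(\ell)\\
&\le\eta(\ell_0)\sum_{\ell<K}a(\ell)D(\ell)=\eta(\ell_0)\big(\E f(X')-\E f(X)\big).
\end{align*}
Since $0<\eta(\ell_0)\le1$, the claim follows.

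\emph{A chain of swaps.} Start from $M$. For each $i$ in turn, replace $\Ber(q_i)+\Poi(\lambda_i)$ by $\Ber(p_i)$. Here $\lambda_i$ is taken out of the remaining Poisson mean, and is as large as possible subject to $\E a$ not increasing. The choice $\lambda_i=0$ is allowed because $p_i\ge q_i$. By continuity, each swap either leaves no Poisson mean or leaves $\E a$ unchanged.

If a mean $\mu'>0$ were left at the end, we would have $\E a(M)=\E a(N+\Poi(\mu'))\le\E a(N)$, contrary to the hypothesis of \eqref{eq:star}. So the chain ends at $N$, and \eqref{eq:star} follows.

Finally, suppose that $\Delta=\E a(M_{-i})-\E a(N_{-i})>0$. Applying \eqref{eq:star} to $N_{-i}$ and $M_{-i}$,
\begin{align*}
\E f(N)-\E f(M)&=\E f(N_{-i})-\E f(M_{-i})+p_i\,\E a(N_{-i})-q_i\,\E a(M_{-i})\\
&\ge(1-q_i)\Delta>0 .
\end{align*}
This contradicts the hypothesis of the lemma.
\end{proof}

\begin{proof}[Proof of the guarantee in Theorem~\ref{thm:sep}]
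Both $\rev$ and $\opt$ are additive over auctions, so it suffices to treat one. By rescaling each bidder's values, bids and reserve, we may assume that all click rates are $1$. Put $\rho(t)=\E f(N(t))$. This function is nonincreasing and right-continuous, and it tends to $0$.

Let $0\le w_i\le\gamma\phi_i^+$ be nonincreasing step functions that take finitely many values and vanish near $1$. Put $\rho^*(\theta)=\E f(|\{i:w_i(q_i)>\theta\}|)$. We show that
\begin{equation}\label{eq:goal}
\int_0^\infty\rho^*(\theta)\,d\theta\ \le\ \rev+\sum_i\int w_ix_i .
\end{equation}
The right side is at most $2\,\rev$ by Lemma~\ref{lem:main}(a). Letting $w_i$ increase to $\gamma\phi_i^+$ then proves the theorem.

\emph{Step 1: choosing the deviations.} List the maximal intervals on which some $w_i$ is constant and positive, in nonincreasing order of that constant. Traverse them one after another at unit speed. At time $s$, let $i(s)$ be the owner of the current interval and $y(s)$ its constant. Let $Q_i(s)<1$ be the length of bidder $i$'s intervals traversed so far. Define
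\[
M(s,t)=\sum_{i:\,r_i>t}\Ber(Q_i(s))+\Poi\Big(-\sum_{i:\,r_i\le t}\ln(1-Q_i(s))\Big),
\qquad H(s,t)=\E f(M(s,t)).
\]
The function $H$ is continuous and nondecreasing in $s$, with $H(0,t)=0$ and $H(s,t)>0$ for $s>0$. It depends on $t$ only through the set $\{i:r_i>t\}$. It is right-continuous and nondecreasing in $t$, because $\Poi(-\ln(1-Q))$ stochastically dominates $\Ber(Q)$.

For $s>0$ we can therefore define
\[
\tau(s)=\min\{t\ge0:\rho(t)\le H(s,t)\},\qquad h(s)=\partial_sH(s,t)\big|_{t=\tau(s)},
\]
the latter away from the endpoints of the intervals. The function $\tau$ is nonincreasing.

\emph{Step 2: one type.} Fix $s$ and write $i=i(s)$, $q=Q_i(s)$, $y=y(s)$, $t=\tau(s)$ and $M=M(s,t)$. We claim that for almost every $s$,
\begin{equation}\label{eq:type}
y\,x_i(q)\ \ge\ (y-t)^+\,h(s).
\end{equation}
Assume $t<y$. Every bidder $k$ with $r_k>t$ bids above $t$ with probability at least $\Pr[v_k\ge r_k]\ge Q_k(s)$. Give the other bidders Bernoulli parameter $0$ in $M$. Since $\rho(t)\le H(s,t)$, Lemma~\ref{lem:cmp} applies to $N(t)$ and $M$, and gives $\sigma_i(t)\ge\E a(M_{-i})$.

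If $r_i>t$, then $h(s)=\E a(M_{-i})\le x_i(q)$ by Lemma~\ref{lem:main}(b). If $r_i\le t$, then $M_{-i}=M$ and $h(s)=\E a(M)/(1-q)$, so Lemma~\ref{lem:main}(c) applies. In both cases \eqref{eq:type} follows.

\emph{Step 3: one price level.} We claim that for every $\theta\ge0$,
\begin{equation}\label{eq:level}
\int\mathbf 1\{\tau(s)\le\theta<y(s)\}\,h(s)\,ds\ \ge\ \rho^*(\theta)-\rho(\theta).
\end{equation}
Assume that the right side is positive. Let $\bar s$ be the total length of the intervals whose constant exceeds $\theta$. Then $Q_i(\bar s)=\Pr[w_i(q_i)>\theta]$, so $H(\bar s,t)\ge\rho^*(\theta)$ for all $t$. By continuity there is $s_0<\bar s$ with $H(s_0,\theta)=\rho(\theta)$. On $(s_0,\bar s)$ we have $\tau(s)\le\theta<y(s)$.

The set $\{i:r_i>\tau(s)\}$ only grows with $s$. So there are $s_0<s_1<\dots<s_L=\bar s$ such that it is constant on each $(s_{\ell-1},s_\ell)$. Choose a value $t_\ell$ of $\tau$ on that piece, so that $\theta\ge t_1\ge\dots\ge t_L$. Monotonicity of $H$ in $t$ gives
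\begin{align*}
\int_{s_0}^{\bar s}h(s)\,ds&=\sum_{\ell=1}^L\big(H(s_\ell,t_\ell)-H(s_{\ell-1},t_\ell)\big)\\
&\ge H(\bar s,t_L)-H(s_0,\theta)\ \ge\ \rho^*(\theta)-\rho(\theta).
\end{align*}
This proves \eqref{eq:level}.

Integrating \eqref{eq:type} over $s$ and \eqref{eq:level} over $\theta$, we obtain
\[
\sum_i\int w_ix_i\ \ge\ \int\big(y(s)-\tau(s)\big)^+h(s)\,ds\ \ge\ \int_0^\infty\rho^*(\theta)\,d\theta-\rev,
\]
which is \eqref{eq:goal}.
\end{proof}

\section{Instances with Matching Lower Bounds}\label{app:tight}

\subsection{Tight instances for uniform bidding}

Fix $\gamma\in(0,1]$, integers $k,H\ge1$, and reals $\epsilon>0$ and $\Lambda>1/\gamma$. Every bidder has $v(q)=\min\{\Lambda,1/(\gamma q)\}$. This distribution is regular and has monopoly price $1/\gamma$, so the common reserve $r=1$ is $\gamma$-accurate.\footnote{To make the monopoly price unique, use $\Pr[v\ge s]=(\gamma s)^{-1-\xi}$ on $[1/\gamma,\Lambda]$ and let $\xi\to0$. The equilibrium below is unaffected, and $\opt$ converges.} The virtual value is $\Lambda$ with probability $1/(\gamma\Lambda)$, and $0$ otherwise.

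For $h=1,\dots,H$ put
\[
s_h=h\epsilon,\qquad t_h=1+(\Lambda-1)\frac{s_h}{1+s_h},\qquad n_h=\lfloor k\epsilon t_h\rfloor .
\]
There are $n=k+\sum_hn_h$ \emph{roles}. Of these, $k$ top roles have click rate $1$, and the $n_h$ roles of group $h$ have click rate $1/t_h<1$. There are $n$ bidders and $n$ auctions, each with $k$ slots of weight $1$. In auction $j$, bidder $i$ takes role $i+j$ modulo $n$. Thus every bidder takes every role once.

\xhdr{Equilibrium.}
Let everyone bid $1$. The top roles win, so each bidder gets $k$ clicks and each auction earns $k$.

Suppose a bidder with value $v$ deviates to $t\in[1,v)$. She can win in a role of group $h$ only if $t\ge t_h$. Note that $s_h=(t_h-1)/(\Lambda-t_h)$ and $n_h/t_h\le k\epsilon$. Her number of clicks is therefore at most
\[
k+\sum_{h:\,t_h\le t}\frac{n_h}{t_h}\ \le\ k+k\,\frac{t-1}{\Lambda-t}\ =\ k\,\frac{\Lambda-1}{\Lambda-t}.
\]
Since $v\le\Lambda$, her utility is at most $k(v-t)(\Lambda-1)/(\Lambda-t)\le k(v-1)$, which is what she already has. Bids of at least $v$ give no positive utility. The profile is thus an equilibrium under every tie-breaking rule.

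\xhdr{Optimal revenue.}
Fix an auction and let $\Lambda\to\infty$. At levels $y\in(\Lambda/t_1,\Lambda)$, only top roles are counted in $N_j^*(y)$. These levels contribute $(\Lambda-\Lambda/t_1)\,k/(\gamma\Lambda)\to k/\gamma$ to the optimal revenue.

At lower levels we count only the groups. A bidder in group $h$ with positive virtual value has weighted virtual value $\Lambda/t_h\to1+1/s_h$. The number of such bidders converges to a Poisson variable with mean $k\epsilon s_h/(\gamma(1+s_h))$. Put
\[
G_k(\mu)=\frac{\E\min\{k,\Poi(k\mu)\}}{k},\qquad
\Omega(y)=\epsilon\sum_{h:\,1+1/s_h>y}\frac{s_h}{1+s_h}.
\]
By Fatou's lemma,
\[
\liminf_{\Lambda\to\infty}\frac{\opt}{\rev}\ \ge\ \frac1\gamma+\int_0^\infty G_k\big(\Omega(y)/\gamma\big)\,dy .
\]
Now let $\epsilon\to0$ with $H=\lceil\epsilon^{-2}\rceil$. For $y\le1$ we have $\Omega(y)\to\infty$. For $y=1+1/s$, the Riemann sum $\Omega(y)$ tends to $\omega(s):=s-\ln(1+s)$. By Fatou's lemma again, the supremum of $\opt/\rev$ over these instances is at least
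\begin{equation}\label{eq:lb}
\frac1\gamma+1+\int_0^\infty G_k\big(\omega(s)/\gamma\big)\,\frac{ds}{s^2}.
\end{equation}

\xhdr{One slot.}
For $k=\gamma=1$ we have $G_1(\omega(s))=1-(1+s)e^{-s}$. Integration by parts turns the integral in \eqref{eq:lb} into $\int_0^\infty e^{-s}\,ds=1$. So \eqref{eq:lb} equals $3$, which completes the proof of Theorem~\ref{thm:one}.

\xhdr{Many slots.}
As $k\to\infty$, $G_k(\mu)\to\min\{1,\mu\}$. Also $\omega(u_\gamma-1)=\gamma$. By Fatou's lemma and integration by parts, the lower limit of the integral in \eqref{eq:lb} is at least
\[
\int_0^\infty\min\Big\{1,\frac{\omega(s)}\gamma\Big\}\frac{ds}{s^2}
=\frac1\gamma\int_0^{u_\gamma-1}\frac{ds}{1+s}=\frac{\ln u_\gamma}{\gamma}.
\]
The resulting bound is $(1+\gamma+\ln u_\gamma)/\gamma=u_\gamma/\gamma$. This completes the proof of Theorem~\ref{thm:pos}.

\subsection{Tight instance for separate bids}

We use $k$ copies of the two bidders in the example of Hartline and Roughgarden~\citep{hr}. There is one auction with $k$ identical units, and all click rates are $1$. There are $k$ bidders with $v(q)=\min\{\Lambda,1/q\}$ and reserve $1$. Another $k$ bidders have the known value $1-\epsilon$, which is also their reserve.

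Let everyone bid her reserve. The first $k$ bidders win at the lowest price allowed to them, and the others can win only by bidding above their value. So this is an equilibrium, and its revenue is $k$.

The count $N^*(y)$ is at least $k$ for $y<1-\epsilon$. For $1-\epsilon\le y<\Lambda$ it is at most $k$ and has mean $k/\Lambda$. Hence $\opt=k(1-\epsilon)+k(\Lambda-1+\epsilon)/\Lambda$, which tends to $2k$ as $\epsilon\to0$ and $\Lambda\to\infty$. This completes the proof of Theorem~\ref{thm:sep}.

\end{document}
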